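# Le Cam equivalence under long memory, and the exact cost of adaptive estimation of the memory parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Gaussian time series with long memory and a nonparametric short-memory part is asymptotically equivalent, in Le Cam's sense, to a sample of independent exponential periodogram ordinates. It is also equivalent to the observation of its log-spectrum in white noise. The result covers unknown memory parameters anywhere below 1/2, allows seasonal poles, and holds over Sobolev balls exactly when the smoothness exceeds 1/2. We then determine the optimal rate and the exact constant for adaptive estimation of the memory parameter in the classical local model. Adaptation replaces $n$ by $n/\log n$ in mean square and by $n/\log\log n$ in probability. The main tool is a prewhitening inequality derived from Toeplitz determinants.

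## 1. Introduction and results

Let $X_1,\dots,X_n$ be a sample from a centred stationary Gaussian sequence with spectral density $f$, normalised by $EX_0X_k=\hat f_k=(2\pi)^{-1}\int_{-\pi}^{\pi} f(\lambda)e^{-ik\lambda}d\lambda$. Throughout,
$$r=r(\beta)=\beta/(2\beta+1).$$

### 1.1 Previous results

Bardet, Bibi and Jouini (2008) estimate $d$ when $f(\lambda)=G|\lambda|^{-2d}(1+O(|\lambda|^\beta))$ and $\beta$ is unknown. Their estimator attains the rate $n^{-r}$ in probability, up to a power of $\log n$. They leave its mean square error open, and note that no optimality theory was available for $d\le-1/2$.

Like most methods in the field, theirs treats the problem as a regression on the log-spectrum. This raises two questions.

**Is the time series statistically equivalent to such a regression?** Under long memory, the lowest normalised periodogram ordinates are not asymptotically independent standard exponentials (Robinson 1995). Efficiency is understood in parametric models (Dahlhaus 1989).

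The best nonparametric result is that of Golubev, Nussbaum and Zhou (2010), for spectral densities bounded away from zero and infinity. They prove equivalence with independent observations on Sobolev balls of smoothness $s>1/2$. Equivalence with white noise needs an additional bound in the Besov space $B^s_{6,6}$. Butucea, Meister and Rohde (2024) treat smooth, bounded, locally stationary spectra. Schmidt-Hieber (2014) treats regression with fractional noise of known law. None of these results allows an unknown memory parameter.

**How well can $d$ be estimated without knowing $\beta$?** For known $\beta$ and $|d|<1/2$, the minimax rate is $n^{-r}$ (Giraitis, Robinson and Samarov 1997). The same authors (2000) showed that adaptation costs a logarithmic factor in mean square. Their estimator misses that lower bound by a further logarithmic factor. The procedures of Andrews and Sun (2004) and Bardet and Dola (2012) are also proved optimal only up to logarithmic factors.

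Iouditsky, Moulines and Soulier (2001) study adaptation under global smoothness, which is a different problem. Soulier (2010) finds an exact constant in a nonadaptive regime with slowly varying rates.

We answer both questions. To our knowledge, both theorems below are new. Fix $d_-<d_+<1/2$, with $d_-$ arbitrarily negative. Differenced nonstationary series are therefore covered too.

### 1.2 Equivalence

Fix a finite symmetric set $\Omega\subset\mathbb R/2\pi\mathbb Z$ and numbers $s,M>0$. Put $\ell_\omega(\lambda)=-2\log|e^{i\lambda}-e^{i\omega}|$. Let $\mathcal G$ be the set of log-spectra
$$g=\log f=h+\sum_{\omega\in\Omega}d_\omega\ell_\omega,\qquad d_\omega=d_{-\omega}\in[d_-,d_+],$$
where $h$ is real, even and continuous, $|\hat h_0|\le M$, and $\sum_{k\ge1}k^{2s}\hat h_k^2\le M^2$. Ordinary long memory is the case $\Omega=\{0\}$.

Consider three experiments indexed by $g\in\mathcal G$.

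- $\mathcal E_n$: observe $X_1,\dots,X_n$.
- $\mathcal P_n$: observe independent exponential variables with means $f(\lambda_j)$, where $\lambda_j=2\pi j/n$ and $1\le j\le n/2$. Frequencies at distance less than $1/n$ from $\Omega$ are omitted.
- $\mathcal W_n$: observe $dY(\lambda)=g(\lambda)\,d\lambda+\sqrt{2\pi/n}\,dW(\lambda)$ on $[0,\pi]$.

The Le Cam distance $\Delta$ is the infimum of those $\varepsilon$ for which each of two experiments can be mapped to within total variation $\varepsilon$ of the other. The maps are Markov kernels that do not depend on the parameter.

**Theorem 1.** *If $s>1/2$, there are $C,c>0$ such that the pairwise Le Cam distances between $\mathcal E_n$, $\mathcal P_n$ and $\mathcal W_n$ are at most $Cn^{-c}$. If $s\le1/2$, then $\liminf\Delta(\mathcal E_n,\mathcal W_n)>0$.*

The classes with $s>1/2$ contain FARIMA and Gegenbauer processes, fractional Gaussian noise, and long-memory FARIMA signals in additive white noise. Even for $\Omega=\emptyset$, the theorem removes the Besov assumption of Golubev, Nussbaum and Zhou.

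For $\Omega=\{0\}$, taking cosine coefficients reduces every decision problem with bounded loss to the sequence model
$$Y_k=d/k+\hat h_k+n^{-1/2}\zeta_k\quad(k\ge1),\qquad Y_0=\hat h_0+(2/n)^{1/2}\zeta_0, \tag{1}$$
with independent standard normal $\zeta_k$. One consequence is the exact power envelope for tests of the memory parameter.

**Corollary.** *Let $\Omega=\{0\}$, $s>1/2$, $d_0\in(d_-,d_+)$ and $x>0$. The maximin power of level-$\alpha$ tests of $d\le d_0$ against $d\ge d_0+xn^{-(2s-1)/(4s)}$ in $\mathcal E_n$ tends to $\Phi(D-\Phi^{-1}(1-\alpha))$, where*
$$D^2=(2s-1)(A_sx^2)^{\frac{2s}{2s-1}}(2M)^{-\frac2{2s-1}},\qquad A_s=\frac{\pi}{4s^2\sin(\pi/(2s))}.$$

### 1.3 Sharp adaptation

We now assume no smoothness away from the origin. Fix $\lambda_*\in(0,\pi]$ and $M_0>\max_{d_-\le d\le d_+}\int_0^\pi\lambda^{-2d}d\lambda$. Let $\mathcal F(\beta,L)$ consist of the spectral densities satisfying, for some $G>0$ and $d\in[d_-,d_+]$,
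$$|\log f(\lambda)-\log G+2d\log\lambda|\le L\lambda^\beta\quad(0<\lambda\le\lambda_*),\qquad\int_0^\pi f\le M_0G.$$

Define the soft-thresholded logarithm
$$K_\beta(x)=\operatorname{sgn}(c_\beta-\log x)\,\big(|c_\beta-\log x|-x^\beta\big)_+,\qquad x>0,$$
where $c_\beta$ is the unique constant for which $\int_0^\infty K_\beta=0$. Put
$$J_\beta=\int_0^\infty K_\beta^2,\qquad\psi_n(\beta,L;\theta)=\frac12L^{1-2r}\Big(\frac{4\pi\theta}{J_\beta\,n}\Big)^{r}.$$

**Theorem 2.**

**(a) Mean square.** *Fix $\beta^*\in(0,\infty]$ and let $r^*=r(\beta^*)$, with $r(\infty)=1/2$. Put $\psi_n=\psi_n(\beta,L;2(r^*-r)\log n)$. There is an estimator such that, for every compact $\mathcal K\subset(0,\beta^*)\times(0,\infty)$,*
$$\limsup_n\ \sup_{(\beta,L)\in\mathcal K}\ \sup_{f\in\mathcal F(\beta,L)}\psi_n^{-2}E_f(\hat d-d)^2\le1.$$
*If $\beta^*<\infty$, its maximal risk on each $\mathcal F(\beta^*,L)$ is $O(n^{-2r^*})$.*

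*Conversely, suppose an estimator has risk at most $n^{-2r^*+o(1)}$ at $f_0=|\lambda|^{-2d_0}$, for some $d_0\in(d_-,d_+)$. Then for every $\beta<\beta^*$ and $L>0$,*
$$\liminf_n\ \sup_{f\in\mathcal F(\beta,L)}\psi_n^{-2}E_f(\hat d-d)^2\ge1.$$

**(b) Probability.** *Put $\psi_n=\psi_n(\beta,L;\log\log n)$. There is an estimator such that, for every $\varepsilon>0$ and every compact $\mathcal K\subset(0,\infty)^2$,*
$$\sup_{(\beta,L)\in\mathcal K}\ \sup_{f\in\mathcal F(\beta,L)}P_f\big(|\hat d-d|>(1+\varepsilon)\psi_n\big)\to0.$$
*Conversely, for every estimator, all $\varepsilon,L>0$ and all $0<\beta'<\beta''$,*
$$\sup_{\beta\in[\beta',\beta'']}\ \sup_{f\in\mathcal F(\beta,L)}P_f\big(|\hat d-d|>(1-\varepsilon)\psi_n\big)\to1.$$

The density $f_0$ belongs to every class. So the converse in (a) applies to every estimator that is rate optimal, up to factors $n^{o(1)}$, for all $\beta<\beta^*$.

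### 1.4 Conventions

Norms $\|\cdot\|_p$ are taken with respect to $d\lambda/2\pi$, and $\|\cdot\|=\|\cdot\|_2$. The Hilbert–Schmidt norm is $\|\cdot\|_F$. The Toeplitz matrix $T_n(v)=(\hat v_{j-k})_{j,k\le n}$ satisfies
$$\|T_n(v)\|_F\le\min(\sqrt n\|v\|,\ n\|v\|_1),\qquad\|T_n(v)\|_{op}\le\|v\|_\infty.$$
Constants $C,c>0$ may change from line to line. They are uniform over the parameter set in question, and $n$ is always large.

Pinsker's inequality gives
$$\mathrm{TV}\big(N(0,\Sigma),N(0,\Sigma')\big)\le C\|\Sigma-\Sigma'\|_F\qquad\text{if }\Sigma'\succeq\tfrac12\mathrm{Id}. \tag{2}$$
In $\mathcal W_n$, the Kullback divergence between drifts $g$ and $g'$ is $n\|g-g'\|^2/4$.

We write $\mathsf H^2(p,q)=\int(\sqrt p-\sqrt q)^2$. This quantity is subadditive over products of probability laws and over sums of nonnegative densities, and $\mathrm{TV}\le\mathsf H$. Shifting a density with Fisher information $\mathcal J$ by $\mu$ gives $\mathsf H^2\le\mathcal J\mu^2/4$.

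## 2. Prewhitening

For real even $g$ with $g,e^g\in L^1$, put
$$\mathcal I_n(g)=\log\det T_n(e^g)-n\hat g_0.$$
We use three classical results. For the first two, see Simon (2005, Chapters 1 and 6).

1. **Heine's formula.** We have $\det T_n(e^g)=E\exp\sum_{j\le n}g(x_j)$, where $(x_j)$ has density proportional to $\prod_{j<k}|e^{ix_j}-e^{ix_k}|^2$. Each $x_j$ is uniform. Hence $\mathcal I_n\ge0$ by Jensen's inequality, and $\mathcal I_n$ is convex by Hölder's inequality.
2. **The strong Szegő theorem.** For bounded real $h\in H^{1/2}$, the sequence $\mathcal I_n(h)$ increases to $\sum_{k\ge1}k|\hat h_k|^2$.
3. **Widom (1973).** For fixed real $d_\omega<1/2$, we have $\mathcal I_n(\sum d_\omega\ell_\omega)=(\sum d_\omega^2)\log n+O(1)$.

The next lemma gives a single matrix that divides out the spectral factor $e^g$, for all bounded perturbations at once.

**Lemma 1.** *There is an invertible real matrix $A=A_n(g)$ such that, for every bounded real even $v$,*
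$$\|AT_n(e^gv)A^\top-T_n(v)\|_F\le2\|v-1\|_\infty\sqrt{\mathcal I_n(g)}.$$

*Proof.* Define the isometry $V:\mathbb C^n\to L^2$ by $Va=\sum_ta_te^{it\lambda}$, so that $T_n(v)=V^*vV$. The map $Q_0=e^{g/2}VT_n(e^g)^{-1/2}$ is also an isometry. Therefore the real matrix
$$V^*Q_0=T_n(e^{g/2})T_n(e^g)^{-1/2}$$
has singular values $c_i\in(0,1]$. Taking determinants,
$$-2\sum_i\log c_i=\mathcal I_n(g)-2\mathcal I_n(g/2)\le\mathcal I_n(g).$$
Choose an orthogonal matrix $O$ such that $V^*Q_0O$ is symmetric and positive definite, and put $Q=Q_0O$. Then
$$\|Q-V\|_F^2=2\sum_i(1-c_i)\le\mathcal I_n(g).$$
Set $A=O^\top T_n(e^g)^{-1/2}$. Then $AT_n(e^gv)A^\top=Q^*vQ$. Since $Q^*Q=V^*V$,
$$Q^*vQ-V^*vV=(Q-V)^*(v-1)Q+V^*(v-1)(Q-V).$$
The bound follows. ∎

From now on $s>1/2$, unless stated otherwise. Put $\Lambda(\lambda)=1+\sum_\omega\log(\pi/\operatorname{dist}(\lambda,\omega))$. For some $p\in(1,2)$, uniformly over $g\in\mathcal G$,
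$$|g|\le C\Lambda,\qquad\|e^g\|_p\le C,\qquad|\{\Lambda>x\}|\le Ce^{-cx}. \tag{3}$$

**Lemma 2.** *For $g\in\mathcal G$ we have $\mathcal I_n(g)\le C\log n$. Moreover, fix $\gamma\in(0,1)$ and put $\rho=n^{-\gamma}$. Let $u$ be even with $|u|\le\rho\Lambda$, and let $\tilde u$ be $u$ clipped to $[-\rho\log^2n,\rho\log^2n]$. Then $\|u-\tilde u\|\le1/n$ and*
$$\|AT_n(e^{g+u})A^\top-T_n(e^{\tilde u})\|_F\le C\rho\log^3n.$$

*Proof.* Choose $\eta>0$ with $(1+\eta)d_+<1/2$. Then $g$ is a convex combination of $(1+1/\eta)h$ and the finitely many even functions $(1+\eta)\sum d_\omega\ell_\omega$ with all $d_\omega\in\{d_-,d_+\}$. The three results above give $\mathcal I_n(g)\le C\log n$.

We have $u=\tilde u$ outside $\{\Lambda>\log^2n\}$. So (3) and Hölder's inequality give
$$\|u-\tilde u\|+\|e^{g+u}-e^{g+\tilde u}\|_1\le Ce^{-c\log^2n}.$$

For a unit vector $a$ we have $|Va|^2\le n$. At least half of the mass of $|Va|^2$ therefore lies at distance at least $c/n$ from $\Omega$, where $e^g\ge n^{-C}$. Hence $\|A\|_{op}^2=\|T_n(e^g)^{-1}\|_{op}\le n^C$.

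It follows that replacing $u$ by $\tilde u$ changes $AT_n(e^{g+u})A^\top$ by at most $1/n$ in Hilbert–Schmidt norm. Now apply Lemma 1 with $v=e^{\tilde u}$. ∎

## 3. Equivalence near a flat spectrum

We use a multiresolution coupling, in the spirit of Brown, Carter, Low and Zhang (2004) and Carter (2007). Two truncations make its error quadratic in the local increments of the log-spectrum. This is why a Sobolev condition suffices.

Let $\mathsf G_\alpha(a)$ be the law of $a+\log(G/\alpha)$, where $G$ is Gamma with shape $\alpha$ and scale 1. Its Fisher information for $a$ is $\alpha$. By Stirling's formula,
$$\mathrm{KL}\big(N(a,1/\alpha)\,\|\,\mathsf G_\alpha(a)\big)=\log\Gamma(\alpha)-\alpha\log\alpha+\alpha e^{1/(2\alpha)}-\tfrac12\log(2\pi e/\alpha)=O(1/\alpha). \tag{4}$$

**Lemma 3.** *Fix $\gamma>0$ and let $\alpha\ge n^\gamma/2$. Write $\bar a=(a_1+a_2)/2$ and $D=a_1-a_2$. There are Markov kernels in both directions between*
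$$\mathsf G_\alpha(a_1)\otimes\mathsf G_\alpha(a_2)\qquad\text{and}\qquad\mathsf G_{2\alpha}(\bar a)\otimes N(D,2/\alpha)$$
*that do not depend on $(a_1,a_2)\in\mathbb R^2$ and have error $\mathsf H^2\le CD^2\log^4n+Cn^{-3}$.*

*Proof.* **The average.** Write the observations as $y_i=a_i+\log(G_i/\alpha)$. The variables
$$R=\log(G_1/G_2),\qquad S=\log\frac{G_1+G_2}{2\alpha}$$
are independent, and $S\sim\mathsf G_{2\alpha}(0)$. Also
$$y_1-y_2=D+R,\qquad\frac{y_1+y_2}2=\bar a+S-\log\cosh(R/2).$$

The density of $R\sqrt{\alpha/2}$ is
$$p(x)\propto\cosh(x/\sqrt{2\alpha})^{-2\alpha}=e^{-x^2/2+w(x)},$$
where $0\le w(x)\le x^4/(24\alpha)$ and $|w'(x)|\le|x|^3/(6\alpha)$. These bounds and the log-concavity of $p$ show that its mass outside $[-\log n,\log n]$ is at most $n^{-3}$.

Put $t=\sqrt{2/\alpha}\log n$ and $\chi(x)=\log\cosh(\min(|x|,t)/2)$. The function $\chi$ is $(t/4)$-Lipschitz. Apply the bijection
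$$(y_1,y_2)\mapsto\Big(\frac{y_1+y_2}2+\chi(y_1-y_2),\ y_1-y_2\Big).$$
Given $R$ with $|R|\le t$, the first coordinate is $\bar a+S$ shifted by $\chi(R+D)-\chi(R)$. This shift is at most $t|D|/4$ in absolute value. So the image law is within $\mathsf H^2\le CD^2\log^2n+2n^{-3}$ of the law of the independent pair $(\bar a+S,D+R)$.

**The difference.** Let $\phi$ be the standard normal density and $\mu=D\sqrt{\alpha/2}$. It remains to pass between $p(\cdot-\mu)$ and $\phi(\cdot-\mu)$.

Replace $p$ by $\tilde p(x)\propto\phi(x)e^{w(\min(|x|,\log n))}$. This costs $\mathsf H^2\le Cn^{-3}$ for every $\mu$. Let $(p_1,p_2)$ be $(\tilde p,\phi)$ in either order, and put $\varrho=p_2/p_1$. With $\eta=C\log^4n/\alpha$, we have $|\varrho-1|\le\eta$, and $\varrho$ is $\eta$-Lipschitz. Both densities have bounded Fisher information.

Use the following kernel: keep $x$ with probability $\varrho(x)/(1+\eta)$, and otherwise draw afresh from $p_2$. It maps $p_1(\cdot-\mu)$ to
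$$\frac{\varrho(x)}{\varrho(x-\mu)}\,\frac{p_2(x-\mu)}{1+\eta}+\pi_\mu p_2(x),$$
where the rejection probability satisfies $\pi_0=\eta/(1+\eta)$ and $|\pi_\mu-\pi_0|\le\pi_0|\mu|$. Compare this term by term with
$$p_2(x-\mu)=\frac{p_2(x-\mu)}{1+\eta}+\pi_0p_2(x-\mu).$$
The squared Hellinger distance is at most
$$C\eta^2\mu^2+2(\sqrt{\pi_\mu}-\sqrt{\pi_0})^2+2\pi_0\mathsf H^2\big(p_2,p_2(\cdot-\mu)\big)\le C\eta\mu^2\le CD^2\log^4n.$$
The triangle inequality for $\mathsf H$ completes the proof. ∎

Divide $[0,\pi]$ into $n$ equal cells. Write $v_k$ for the mean of a function $v$ on cell $k$, and $v_B$ for its mean on an interval $B$.

**Proposition 4.** *Fix $\gamma\in(0,1)$ and put $\rho=n^{-\gamma}$. Let $v$ range over the even functions satisfying*
$$|v|\le\rho\log^2n,\qquad\|v(\cdot+a)-v\|^2\le\rho^2|a|\quad\text{for all }a. \tag{5}$$
*Then the following experiments are within Le Cam distance $Cn^{-c}$ of one another: $N(0,T_n(e^v))$; $\bigotimes_{k\le n}N(0,e^{v_k})$; and the white noise model with drift $v$.*

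*Proof.* **Diagonalisation.** Let $U$ be the orthogonal matrix with entries $\sqrt{2/(n+1)}\sin(\pi kt/(n+1))$. The functions $e_k(\lambda)=\sum_tU_{kt}e^{it\lambda}$ are orthonormal, and $|e_k|$ is even. The usual bound on the Dirichlet kernel gives
$$|e_k(\lambda)|^2\le\frac{Cn}{(1+n|\lambda-\mu|)^2}\qquad(\lambda\in[0,\pi],\ \mu\text{ in cell }k).$$
By the inequalities of Bessel and Jensen, followed by (5),
$$\begin{aligned}\|UT_n(e^v)U^\top-\operatorname{diag}(e^{v_k})\|_F^2&\le\sum_k\|(e^v-e^{v_k})e_k\|^2\\&\le C\int_0^\pi\!\!\int_0^\pi\frac{n^2|v(\lambda)-v(\mu)|^2}{(1+n|\lambda-\mu|)^2}\,d\lambda\,d\mu\le C\rho^2\log n.\end{aligned}$$
By (2), the first two experiments are close.

**Blocking.** For disjoint intervals $B\subset[0,\pi]$ of common length $a$, Jensen's inequality and the second condition in (5) give
$$\sum_B\int_B|v-v_B|^2\le C\rho^2a,\qquad\sum_B(v_{B+a}-v_B)^2\le C\rho^2. \tag{6}$$
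Group the cells into consecutive blocks of $m=\lceil1/\rho\rceil$ cells. Let $v^\flat$ equal $v_B$ on each block $B$, and zero on the fewer than $m$ remaining cells. Then
$$\sum_k(v_k-v_k^\flat)^2\le n\|v-v^\flat\|^2\le Cm\rho^2\log^4n\le Cn^{-c}.$$
We may therefore replace $v$ by $v^\flat$ in the last two experiments. By sufficiency, they reduce to
$$\bigotimes_B\mathsf G_\alpha(v_B)\qquad\text{and}\qquad\bigotimes_BN(v_B,1/\alpha),\qquad\alpha=m/2.$$

**Merging.** In the first product, pair consecutive blocks and apply Lemma 3 to each pair. A pair $(B,B')$ yields a Gaussian variable, which we set aside, and a variable with law $\mathsf G_{2\alpha}(v_{B\cup B'})$. If one block is unpaired, replace its law by $N(v_B,1/\alpha)$ and set it aside too.

By (4) and (6), this round changes the experiment by at most
$$C(\rho^2\log^4n+n^{-2})^{1/2}+C\alpha^{-1/2}$$
in Le Cam distance. Repeat with the merged blocks and $2\alpha$ in place of $\alpha$. After at most $1+\log_2n$ rounds, only Gaussian variables remain.

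Applying the same pairing to $\bigotimes_BN(v_B,1/\alpha)$, with ordinary averages and differences, is a linear bijection. It produces exactly the same final experiment. The total error is at most $Cn^{-c}$. ∎

## 4. Proof of Theorem 1

### 4.1 The parameter set

Fix $s'\in(1/2,\min(s,1))$. For an even function $u=h+\sum d_\omega\ell_\omega$, with arbitrary real $d_\omega$, put $\|u\|_*=\|h\|_{H^{s'}}+|d|$. This norm is bounded on $\mathcal G$.

Let $S_nu$ be the even step function equal to $u(\lambda_j)$ on $(\lambda_{j-1},\lambda_j]$ for each frequency retained in $\mathcal P_n$, and zero elsewhere on $[0,\pi]$.

**Lemma 5.**

1. *We have $|u|\le C\|u\|_*\Lambda$, $\ \|u(\cdot+a)-u\|^2\le C\|u\|_*^2|a|$, and $n\|S_nu-u\|^2\le C\|u\|_*^2\log^2n$.*
2. *For $g,g'\in\mathcal G$, we have $\|g-g'\|_*\le C\|g-g'\|^c$.*
3. *For $\delta<1$, the set $\mathcal G$ contains a $\delta$-net for $\|\cdot\|$ with at most $\exp(C\delta^{-2})$ points.*

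*Proof.* (1) The first bound follows from the Sobolev embedding. The second follows from Parseval's identity, since $\ell_\omega$ has Fourier coefficients $e^{-ik\omega}/|k|$ for $k\ne0$.

For the third, use the rescaled Sobolev inequality
$$(\operatorname{osc}_Bh)^2\le C|B|^{2s'-1}\iint_{B\times B}\frac{|h(x)-h(y)|^2}{|x-y|^{1+2s'}}\,dx\,dy.$$
It shows that the squared oscillations of $h$ on the intervals $(\lambda_{j-1},\lambda_j]$ sum to at most $C\|h\|_{H^{s'}}^2$. The oscillation of $\ell_\omega$ on such an interval at distance at least $i/n$ from $\omega$ is at most $C/i$, which is square summable. There remain boundedly many intervals, near $\Omega$ or at $\pi$. The first bound handles these.

(2) Write $u=g-g'=h+\sum d_\omega\ell_\omega$. For all large $K$, summing geometric series gives
$$\sum_{K<k\le2K}\Big|\sum_\omega d_\omega e^{-ik\omega}\Big|^2\ge K|d|^2/2.$$
Hence $|d|\le C\sqrt K(\|u\|+K^{-s})$. Optimising over $K$ gives $|d|\le C\|u\|^{1-1/(2s)}$. Now use $\|h\|\le\|u\|+C|d|$ and interpolate between $L^2$ and $H^s$.

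(3) Truncate $h$ after $C\delta^{-1/s}$ coefficients, and discretise these coefficients and $d$. The logarithm of the size of the net is at most $C\delta^{-1/s}\log(2/\delta)\le C\delta^{-2}$. ∎

**Lemma 6.** *For some $c_0>0$, each of the three experiments admits an $L^2$-valued estimator with $\sup_{g\in\mathcal G}E\|\check g-g\|\le Cn^{-c_0}$.*

*Proof.* In $\mathcal W_n$, average over intervals of length about $n^{-1/2}$. In $\mathcal P_n$, do the same with the logarithms of the observations, after adding Euler's constant. Lemma 5(1) and the argument for (6) bound the bias. The mean squared $L^2$ error is $O(n^{-1/2})$.

Now consider $\mathcal E_n$. Let $p'$ be conjugate to the exponent $p$ in (3). By the Hausdorff–Young inequality, $(\hat f_k)$ is bounded in $\ell^{p'}$. So the unbiased sample autocovariance at any lag $k\le n/2$ has variance at most
$$Cn^{-1}\sum_{|j|\le2n}\hat f_j^2\le Cn^{-2/p'}.$$
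Interpolation between $L^2$ and $L^{2p'}$ also gives
$$\|f(\cdot+a)-f\|_1\le2\|f\|_p\|g(\cdot+a)-g\|_{p'}\le C|a|^c.$$
The empirical Fejér sum $\check f$ of order $K=\lceil n^{1/(2p')}\rceil$ therefore satisfies
$$E\|\check f-f\|_1\le CKn^{-1/p'}+CK^{-c}\le Cn^{-c}.$$
Choose $\check g$ in a countable dense subset of $\mathcal G$ to minimise $\|e^{\check g}-\check f\|_1$ up to $1/n$. Then $E\|e^{\check g}-e^g\|_1\le Cn^{-c}$.

Finally, split according to whether $\Lambda\le x$ and use (3):
$$\|\check g-g\|^2\le Ce^{Cx}\|e^{\check g}-e^g\|_1+Ce^{-cx}.$$
Take $x$ to be a small multiple of $\log n$. ∎

### 4.2 Local equivalence

Put $\delta=n^{-c_0/5}$. Fix $g_0\in\mathcal G$ and restrict the parameter to $\|g-g_0\|\le2\delta$. Write $u=g-g_0$. By Lemma 5, there is $\gamma\in(0,1)$ such that, with $\rho=n^{-\gamma}$,
$$|u|\le\rho\Lambda,\qquad\|u(\cdot+a)-u\|^2\le\rho^2|a|,\qquad n\|S_nu-u\|^2\le\rho^2.$$
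Clipping is 1-Lipschitz, so $v=\tilde u$ satisfies (5). We transform each experiment as follows.

- In $\mathcal E_n$, multiply the data by $A_n(g_0)$. By Lemma 2 and (2), the resulting law is within $Cn^{-c}$ of $N(0,T_n(e^v))$.
- In $\mathcal W_n$, subtract the drift $g_0$. Replacing $u$ by $v$ then costs at most $n^{-1/2}$.
- In $\mathcal P_n$, divide observation $j$ by $e^{g_0(\lambda_j)}$. An exponential variable with mean $e^a$ is equivalent, by sufficiency, to two independent $N(0,e^a)$ variables. After adjoining uninformative standard normals, we obtain $\bigotimes_kN(0,e^{(S_nu)_k})$. By (2), this is within $C\sqrt n\|S_nu-v\|\le Cn^{-c}$ of $\bigotimes_kN(0,e^{v_k})$.

By Proposition 4, the three restricted experiments are within $Cn^{-c}$ of one another, uniformly in $g_0$.

### 4.3 Pasting the local kernels

We select a local kernel by a random rule whose law depends only slightly on the data. This avoids sample splitting. The argument is a form of pasting (Le Cam 1986, Chapter 5), using the exponential mechanism of McSherry and Talwar (2007).

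Let $(P_g)$ and $(P'_g)$ be any two of the experiments. Take the $\delta$-net $(g_i)$ from Lemma 5. Section 4.2 provides kernels $\mathsf K_i$ with
$$\mathrm{TV}(\mathsf K_iP_g,P'_g)\le Cn^{-c}\qquad\text{whenever }\|g-g_i\|\le2\delta.$$
For $g\in L^2$, define probability weights $w_i(g)\propto\exp(-\delta^{-4}\|g-g_i\|)$. The global kernel computes $\check g$ from Lemma 6, draws $i$ with probabilities $w_i(\check g)$, and applies $\mathsf K_i$ to the same data.

The map $(x_i)\mapsto(e^{x_i}/\sum_je^{x_j})$ is 2-Lipschitz from $\ell^\infty$ to $\ell^1$. Hence
$$E_g\sum_i|w_i(\check g)-w_i(g)|\le2\delta^{-4}E_g\|\check g-g\|\le C\delta.$$
The output law is therefore within $C\delta$ of the mixture $\sum_iw_i(g)\mathsf K_iP_g$. In this mixture, the indices with $\|g-g_i\|>2\delta$ have total weight at most $\exp(C\delta^{-2}-\delta^{-3})$. Every other component is within $Cn^{-c}$ of $P'_g$. This proves the equivalence.

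### 4.4 Failure for $s\le1/2$

We use a rapidly oscillating perturbation, in the spirit of Brown and Zhang (1998). Take $g\in\mathcal G$ with $h=0$, and put $u=2Mn^{-1/2}\cos n\lambda$. Then $g+u\in\mathcal G$ and $T_n(u)=0$. Hence
$$\|T_n(e^u)-\mathrm{Id}\|_F\le\sqrt n\|e^u-1-u\|\to0.$$
By Lemma 1, Widom's theorem and (2), the laws of the time series under $g$ and $g+u$ merge in total variation. In $\mathcal W_n$ they are Gaussian shifts with constant Kullback divergence $M^2/2$, so their total variation distance is a positive constant. Markov kernels cannot increase total variation. This completes the proof of Theorem 1. ∎

### 4.5 Proof of the Corollary

By Theorem 1 we may work in model (1). Both hypotheses are convex and compact. So the Neyman–Pearson test of the closest pair is maximin, and its power is $\Phi(D_n-\Phi^{-1}(1-\alpha))$. With $\delta=xn^{-(2s-1)/(4s)}$,
$$D_n^2=n\min\Big\{\sum_{k\ge1}(\delta/k-y_k)^2:\ \sum_{k\ge1}k^{2s}y_k^2\le4M^2\Big\}.$$
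The minimiser is $y_k=(\delta/k)/(1+(k/K)^{2s})$, where $K\to\infty$ is determined by the constraint. Convergence of Riemann sums gives
$$4M^2\sim\delta^2K^{2s-1}\int_0^\infty\frac{t^{2s-2}\,dt}{(1+t^{2s})^2},\qquad D_n^2\sim\frac{n\delta^2}K\int_0^\infty\frac{t^{4s-2}\,dt}{(1+t^{2s})^2}.$$
These Beta integrals equal $A_s$ and $(2s-1)A_s$. Eliminating $K$ gives $D_n\to D$. ∎

## 5. Theorem 2: the kernel and the lower bounds

Theorem 2 needs its own proof. Its classes contain rough spectra, and its quadratic risks depend on events of polynomially small probability.

The logarithmic cost of adaptation goes back to Lepski (1990). Exact constants in white noise were obtained by Lepski and Spokoiny (1997) and Klemelä and Tsybakov (2001). Soft-thresholded weights appear in Sacks and Ylvisaker (1978). Carpentier and Kim (2015) found an iterated-logarithm cost for the tail index.

### 5.1 The kernel

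As a function of the constant $c_\beta$, the integral $\int K_\beta$ is continuous and strictly increasing, and it takes both signs. So $c_\beta$ exists and is unique. The support of $K_\beta$ is bounded, and $|K_\beta(x)|\le C(1+\log_+(1/x))$, both locally uniformly in $\beta$. By dominated convergence, $c_\beta$ and $J_\beta$ are continuous in $\beta$.

Put $B=\int|K_\beta|x^\beta dx$. Where $K_\beta\ne0$ we have $xK_\beta'=-1-\beta x^\beta\operatorname{sgn}K_\beta$. Integration by parts gives
$$J_\beta=-2\int xK_\beta K_\beta'=2\beta B.$$
Also $K_\beta(x)(c_\beta-\log x)=K_\beta(x)^2+|K_\beta(x)|x^\beta$, so $\int K_\beta\log x=-(J_\beta+B)$. Consequently $k_\beta=rK_\beta/J_\beta$ satisfies
$$\int k_\beta=0,\qquad\int k_\beta\log x=-\tfrac12,\qquad\int|k_\beta|x^\beta=\tfrac12-r,\qquad\int k_\beta^2=\frac{r^2}{J_\beta}. \tag{7}$$

Define the bandwidth
$$b(\beta,L;\theta)=\Big(\frac{4\pi\theta}{nL^2J_\beta}\Big)^{1/(2\beta+1)},\qquad\text{so that}\quad\psi_n(\beta,L;\theta)=\tfrac12Lb^\beta. \tag{8}$$

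### 5.2 The least favourable alternative

Fix $d_0\in(d_-,d_+)$, $L>0$ and $\varepsilon\in(0,1)$. Let $P_0$ be the law of the sample under $f_0=|\lambda|^{-2d_0}$.

**Lemma 7.** *Let $\theta\to\infty$ with $\theta\le\log n$. For large $n$ there is $f_1\in\mathcal F(\beta,L)$ with memory parameter $d_0+\psi_n(\beta,L;\theta)$ such that*
$$\sup\{P_{f_1}(E):\ P_0(E)\le e^{-(1+\varepsilon)\theta}\}\to0.$$
*The statement is locally uniform in $\beta$.*

*Proof.* Take $b$ from (8), and put $u(\lambda)=Lb^\beta K_\beta(|\lambda|/b)$ and $f_1=f_0e^u$. By the definition of $K_\beta$,
$$\big|u(\lambda)-Lb^\beta(c_\beta+\log b)+Lb^\beta\log\lambda\big|\le L\lambda^\beta\qquad(\lambda>0).$$
So $f_1$ satisfies the local condition with $d=d_0+Lb^\beta/2$ and $G\to1$.

With $\Omega=\{0\}$, we have $|u|\le n^{-\gamma}\Lambda$ for some $\gamma\in(0,1)$. Hence $\int f_1\to\int f_0$, and $f_1\in\mathcal F(\beta,L)$ for large $n$. By (8), $n\|u\|^2=4\theta$.

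The function $\log f_0-d_0\ell_0$ is Lipschitz on the circle, so Lemma 2 applies to $g=\log f_0$, with $s=1$ and a suitable $M$. After multiplication by $A$, the two laws become $N(0,\mathrm{Id})$ and $N(0,\mathrm{Id}+R)$, where
$$\|R-T_n(e^{\tilde u}-1)\|_F\to0.$$
The eigenvalues $\kappa_i$ of $R$ therefore satisfy $\max|\kappa_i|\to0$ and $\sum\kappa_i^2\le(4+o(1))\theta$.

Under $P_{f_1}$, the log-likelihood ratio $\mathcal L=\log(dP_{f_1}/dP_0)$ is distributed as
$$\tfrac12\sum_i\big(\kappa_i\zeta_i^2-\log(1+\kappa_i)\big).$$
Its mean is at most $(1+o(1))\theta$, and its variance is $O(\theta)$. Finally,
$$P_{f_1}(E)\le e^{(1+\varepsilon/2)\theta}P_0(E)+P_{f_1}\big(\mathcal L>(1+\varepsilon/2)\theta\big),$$
and Chebyshev's inequality completes the proof. ∎

**Lower bound in (a).** Take $\theta=2(1-\varepsilon)(r^*-r)\log n$ and $\delta=\psi_n(\beta,L;\theta)$. Let $E=\{|\hat d-d_0|\ge\varepsilon\delta\}$. By Markov's inequality,
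$$P_0(E)\le n^{-2(r^*-r)+o(1)}\le e^{-(1+\varepsilon)\theta}.$$
By Lemma 7, the risk at $f_1$ is at least $(1-o(1))(1-\varepsilon)^2\delta^2$. Let $\varepsilon\to0$.

**Lower bound in (b).** Take $\theta=(1-\varepsilon)\log\log n$ and $N=\lfloor\log n/\log\log n\rfloor$. Choose equally spaced points $\beta'=\beta_1<\dots<\beta_N=\beta''$, and put $\delta_i=\psi_n(\beta_i,L;\theta)$.

Since $\log\delta_i=-r(\beta_i)\log(n/\theta)+O(1)$, we have $\max_i\delta_{i+1}/\delta_i\to0$. The events
$$E_i=\{|\hat d-d_0-\delta_i|\le(1-\varepsilon)\delta_i\}$$
are therefore disjoint. One of them has $P_0(E_i)\le1/N\le e^{-(1+\varepsilon)\theta}$.

Apply Lemma 7 with $\beta=\beta_i$. Under the resulting alternative, with probability tending to one, the error exceeds
$$(1-\varepsilon)\delta_i\ge(1-\varepsilon)^2\psi_n(\beta_i,L;\log\log n).$$
Since $\varepsilon$ is arbitrary, this proves the claim.

## 6. Theorem 2: the estimators

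Fix $\eta\in(0,1)$ and $0<\underline\beta<\bar\beta<\infty$, and put $\bar r=r(\bar\beta)$. We first attain the bounds up to the factor $(1+\eta)^2$. Constants may depend on these choices. All estimates are uniform over $f\in\mathcal F(\beta,L)$, for $\beta\in[\underline\beta,\bar\beta]$ and bounded $L$.

### 6.1 Estimators at a fixed bandwidth

As in wavelet regression, we regress logarithms of energies in geometrically spaced frequency bands.

A *design* consists of a number $q>1$, with $q^{4|d|}\le1+\eta$ for all $d\in[d_-,d_+]$, and finitely supported weights $(a_j)_{j\in\mathbb Z}$ with
$$\sum_ja_j=0,\qquad\sum_ja_j\log q^j=-\tfrac12.$$
Call it *good at $\beta$* if
$$\sum_j|a_j|q^{(j+1)\beta}<(1+\eta)(\tfrac12-r),\qquad\sum_j\frac{a_j^2}{q^{j+1}-q^j}<(1+\eta)\frac{r^2}{J_\beta}.$$

Good designs exist. Take $a_j=\int_{q^j}^{q^{j+1}}k_\beta$ when $q^j\ge x_0$, and $a_j=0$ otherwise. As $q\to1$ and then $x_0\to0$, the four sums tend to the four integrals in (7). The two equalities can be made exact by adding to $k_\beta$ vanishingly small multiples of $1_{[1,2]}$ and $1_{[2,3]}$.

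Goodness is an open condition on $\beta$. By compactness, there are $\varepsilon_0>0$ and a finite list of designs with the following property: each $\beta'\in[\underline\beta,\bar\beta]$ can be assigned a design from the list that is good whenever $|\beta-\beta'|\le\varepsilon_0$.

Choose a taper $\tau\in C_c^\infty(0,1)$ with $0\le\tau\le1$ and $\int\tau^2>1/(1+\eta)$. Put
$$n_\tau=\sum_t\tau(t/n)^2,\qquad Z(\lambda)=n_\tau^{-1/2}\sum_t\tau(t/n)X_te^{it\lambda}.$$

Consider a bandwidth $b=n^{-1/(2\beta'+1)}$ with $\beta'\in[\underline\beta,\bar\beta]$, and use the design assigned to $\beta'$. Let $S_j$ be the average of $|Z|^2$ over $[bq^j,bq^{j+1}]$. Define
$$\hat d_b=\sum_ja_j\log S_j\ \text{ clipped to }[d_-,d_+],\qquad\sigma_b=(1+\eta)^2r(\beta')\sqrt{\frac{2\pi}{J_{\beta'}\,nb}}.$$
These quantities do not involve the true $(\beta,L)$. For the analysis, put
$$\mu_b=(1+\eta)Lb^\beta\sum_j|a_j|q^{(j+1)\beta},\qquad\xi_b=\frac{(|\hat d_b-d|-\mu_b)_+}{\sigma_b}.$$

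**Lemma 8.** *For large $n$, uniformly in $b$, and for all $t\ge1$,*
$$P(\xi_b>t)\le2e^{-(t-1)^2/2}+n^{-10},\qquad E(\xi_b-t)_+^2\le4e^{-(t-1)^2/2}+n^{-9}.$$

*Proof.* The estimator is scale invariant, so assume $G=1$. Note that $b\le n^{-c}$ and $nb\ge n^c$.

**Covariances.** Put $F(\nu)=\sum_t\tau(t/n)e^{it\nu}$. Summation by parts gives $|F(\nu)|\le C_kn(1+n|\nu|)^{-k}$ on $[-\pi,\pi]$, for every $k$. We have
$$\Gamma(\lambda,\mu):=EZ(\lambda)\overline{Z(\mu)}=\frac1{2\pi n_\tau}\int_{-\pi}^\pi F(\lambda-\nu)\overline{F(\mu-\nu)}f(\nu)\,d\nu.$$
Let $\lambda$ lie in one of the bands, so that $\lambda\asymp b$. Since $\int f\le C$, restricting the integral to $|\nu-\lambda|\le\lambda/\log n$ changes it by less than any power of $1/n$, uniformly in $\mu$. On that range, $f(\nu)=(1+o(1))\lambda^{-2d}$.

Convolution with $\bar F/2\pi$ is a contraction on $L^2$, because $0\le\tau\le1$. It is also uniformly bounded on $L^1$. Since $\int|F|^2=2\pi n_\tau$ and $\int|F|\le C$, we get
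$$\int_{-\pi}^\pi|\Gamma(\lambda,\mu)|^2d\mu\le(1+o(1))\frac{2\pi}{n_\tau}\lambda^{-4d},\qquad\int_{-\pi}^\pi|\Gamma(\lambda,\mu)|\,d\mu\le\frac Cn\lambda^{-2d}. \tag{9}$$

**Bias.** The probability density $|F|^2/(2\pi n_\tau)$ has first absolute moment $O(1/n)$. Hence
$$|\log\Gamma(\lambda,\lambda)+2d\log\lambda|\le(1+\eta)L\lambda^\beta+C/(nb).$$
The average of $\lambda^{-2d}$ over band $j$ equals $(bq^j)^{-2d}$ times a factor independent of $j$. The two equalities defining a design therefore give
$$\Big|\sum_ja_j\log ES_j-d\Big|\le\mu_b+C/(nb). \tag{10}$$

**Fluctuations.** Let $w$ be supported on the bands, with $|w|\le Cb^{2d-1}$. Put $U=\int_0^\pi w\,(|Z|^2-E|Z|^2)$. By Gaussianity,
$$\operatorname{Cov}(|Z(\lambda)|^2,|Z(\mu)|^2)=|\Gamma(\lambda,\mu)|^2+|\Gamma(\lambda,-\mu)|^2.$$
Using $2|w(\lambda)w(\mu)|\le w(\lambda)^2+w(\mu)^2$ and (9), we obtain
$$\operatorname{Var}U\le(1+o(1))\frac{2\pi}{n_\tau}\int_0^\pi w(\lambda)^2\lambda^{-4d}d\lambda. \tag{11}$$

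Write $U=\sum\kappa_i(\zeta_i^2-1)$. The nonzero $\kappa_i$ are eigenvalues of the integral kernel $\frac12\Gamma(\lambda,\mu)w(|\mu|)$ on the bands and their reflections. So the second bound in (9) gives $\max|\kappa_i|\le C/(nb)$. The standard inequality for Gaussian quadratic forms (Boucheron, Lugosi and Massart 2013, Section 2.4) states that
$$P\big(|U|>x\sqrt{\operatorname{Var}U}+x^2\max|\kappa_i|\big)\le2e^{-x^2/2}. \tag{12}$$

Apply (12) to each $\epsilon_j=S_j/ES_j-1$, with $x=\log n$. Outside an event of probability $Ce^{-(\log^2n)/2}$,
$$\sum_ja_j\log S_j=\sum_ja_j\log ES_j+\sum_ja_j\epsilon_j+O\Big(\frac{\log^2n}{nb}\Big).$$
On band $j$ we have $\lambda^{-2d}/ES_j\le(1+o(1))q^{2|d|}$. By (11) and goodness at $\beta'$, it follows that $\operatorname{Var}\sum a_j\epsilon_j\le\sigma_b^2$.

Apply (12) to this sum with $x=t-1\le\log n$. Together with (10) and $\log^2n/(nb)=o(\sigma_b)$, this proves the first claim in that range. For larger $t$, use the estimate at $t=1+\log n$, which is $o(n^{-10})$. The second claim follows by integration, since clipping ensures $\xi_b\le\sqrt n$. ∎

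### 6.2 Combining the bandwidths

We use a variant of Lepski's method based on successive projections. Let
$$b_i=n^{-1/(2\bar\beta+1)}e^{-i/\log\log n},\qquad 0\le i\le N,$$
where $b_N$ is the last such point that is at least $n^{-1/(2\underline\beta+1)}$. Then $N\le\log n\log\log n$. From here on, a subscript $i$ stands for $b_i$.

Given thresholds $t_1,\dots,t_N$, start from $\hat d_0$ and project successively onto the intervals
$$[\hat d_i-t_i\sigma_i,\ \hat d_i+t_i\sigma_i],\qquad i=1,\dots,N.$$
Let $\hat d$ be the final value, and set $t_0=0$.

If $y'$ is the projection of $y$ onto an interval $B$, then $|y'-d|\le\max(|y-d|,\operatorname{dist}(d,B))$. After step $i$ the error is at most $\mu_i+(\xi_i+t_i)\sigma_i$. So, for every $i$,
$$|\hat d-d|\le\max_{j\ge i}\mu_j+t_i\sigma_i+\xi_i\sigma_i+\mathcal R,\qquad\mathcal R=\max_{j\ge1}\sigma_j(\xi_j-t_j)_+. \tag{13}$$

Suppose that $b_i=n^{-1/(2\beta+1)+o(1)}$. Then
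$$\max_{j\ge i}\mu_j\le(1+\eta)^2(\tfrac12-r)Lb_i^\beta. \tag{14}$$
Indeed, this is immediate for those $j$ whose design is good at $\beta$. For every other $j\ge i$ we have $b_j\le n^{-c}b_i$, so $\mu_j\le CLb_j^\beta=o(Lb_i^\beta)$.

Now let $(\beta,L)$ range over a compact subset of $(\underline\beta,\bar\beta)\times(0,\infty)$. Let $\theta\to\infty$ with $\theta\le\log n$. Choose $i$ with $b_i\sim b(\beta,L;\theta)$, and suppose that $t_i\sim\sqrt{2\theta}$. By (8) and the continuity of $J_\beta$,
$$t_i\sigma_i\sim(1+\eta)^2rLb_i^\beta.$$
Also $E\xi_i^2\le C$, so $\xi_i\sigma_i$ is negligible in mean square compared with $t_i\sigma_i$. From (13) and (14),
$$|\hat d-d|\le\big((1+\eta)^2+o_{L^2}(1)\big)\,\psi_n(\beta,L;\theta)+\mathcal R. \tag{15}$$

**Upper bound in (b).** Take $t_j=\sqrt{2\log\log n}+(\log\log n)^{1/4}+1$ for all $j\ge1$. By Lemma 8 and a union bound, $P(\mathcal R>0)\to0$. Apply (15) with $\theta=\log\log n$.

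**Upper bound in (a).** Take $t_j=\sqrt{2\log(b_0/b_j)}+(\log n)^{1/4}+1$ for $j\ge1$. By Lemma 8,
$$E\mathcal R^2\le\sum_{j=1}^N\frac C{nb_j}\Big(\frac{b_j}{b_0}e^{-\sqrt{\log n}/2}+n^{-9}\Big)=o\Big(\frac1{nb_0}\Big)=o(n^{-2\bar r}).$$
For $\theta=2(\bar r-r)\log n$ we have $\log(b_0/b_i)\sim\theta$, so $t_i\sim\sqrt{2\theta}$. Thus (15) bounds the root mean square error by $((1+\eta)^2+o(1))\psi_n(\beta,L;\theta)$.

For $\beta=\bar\beta$, use (13) and (14) with $i=0$. The root mean square error is then eventually at most $C(\bar\beta)(1+L)n^{-\bar r}$. This constant does not depend on $\eta$ or $\underline\beta$.

**Removing the slack.** Carry out the construction along a sequence indexed by $k$, with $\eta\to0$ and $\underline\beta\to0$. In part (a) with $\beta^*<\infty$, take $\bar\beta=\beta^*$. In the other cases let $\bar\beta\to\infty$, noting that $\psi_n$ increases with $\theta$.

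Exhaust the range of $(\beta,L)$ by increasing compact sets $\mathcal K_k$ covered by the $k$th construction. Choose $n_k\uparrow\infty$ such that, for $n\ge n_k$, the $k$th estimator satisfies its bounds on $\mathcal K_k$ with all $o(1)$ terms at most $1/k$. Where relevant, also require the bound at $\beta^*$ for $L\le k$. Use the $k$th estimator when $n_k\le n<n_{k+1}$. The resulting estimator satisfies the upper bounds of Theorem 2. ∎
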